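# A short proof of the sharp isoperimetric inequality in the Brownian plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riera proved an integral test for the isoperimetric profile of the Brownian plane, together with sharp estimates for short separating cycles. We give a short proof of both theorems from the labelled-tree construction. A folding map shows that a single wide subtree rules out a bottleneck, and an exact covariance formula produces bottlenecks by Chebyshev's inequality. The isoperimetric inequality is obtained in a quantitative form, with the diameter of the boundary in place of its length.

## 1. Results

Let $(\mathcal M,\Delta)$ be the Brownian plane, with root $\rho$ and volume measure $|\cdot|$. Let $B_r$ be the closed ball of radius $r$ about $\rho$. The hull $B_r^\bullet$ is the complement of the unbounded component of $\mathcal M\setminus B_r$. Let $\mathcal K$ be the set of closed Jordan domains whose interior contains $\rho$. The minimal length of a cycle separating $B_r$ from infinity is
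$$L_r=\inf\{\operatorname{len}(\partial A): A\in\mathcal K,\ \partial A\cap B_r=\emptyset\}.$$
For a nondecreasing function $f:[0,\infty)\to(0,\infty)$, put
$$I_f=\inf_{A\in\mathcal K}\frac{\operatorname{len}(\partial A)}{|A|^{1/4}}\,f\big(\big|\log|A|\big|\big),\qquad \Sigma_f=\sum_{m\ge0}f(m)^{-2}.$$
The letters $c,C$ denote positive universal constants, which may change from line to line.

**Theorem A.**

1. If $\Sigma_f=\infty$, then $I_f=0$ almost surely.
2. If $\Sigma_f<\infty$, then $I_f>0$ almost surely. More precisely, $\mathbb P(I_f<\eta)\le C\eta^2\Sigma_f$ for all $\eta>0$, even if $\operatorname{len}(\partial A)$ is replaced by $\operatorname{diam}(\partial A)$ in the definition of $I_f$.

**Theorem B.**

1. $\displaystyle\limsup_{u\to\infty}\frac{\log\mathbb P(L_1>u)}{u}\le-\sup_{s>1}\frac1{2(s-1)}\log\frac{s^2}{2s-1}$.
2. $c\,(\varepsilon^2\wedge1)\le\mathbb P(L_1<\varepsilon)\le C\varepsilon^2$ for all $\varepsilon>0$.

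### Previous work

In the uniform infinite planar quadrangulation, Krikun [3] constructed separating cycles of linear length. Le Gall and Lehéricy [6] proved the discrete analogue of the upper bound in B(2) with $\varepsilon^{2-\delta}$, an exponential upper tail, and the analogue of $I_f>0$ for $f(x)=x^{3/4+\delta}$.

Theorems A and B, apart from the second sentence of A(2), are Theorems 2 and 1 of Riera [7]. His is the only earlier proof I know. It reduces separating cycles to a special class and determines the topology and intrinsic metric of the slices they must cross. The convergent case then decouples short cycles from hull volumes by Hölder's inequality and explicit conditional Laplace transforms. The divergent case uses a spatial Markov property at stopping times, cycle estimates in infinite Brownian disks, and the Lamperti representation of the perimeter process.

### What is new

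The present proof uses none of those steps. Three observations replace them.

* Conditioning on the absence of any given type of subtree can only lower the mean volume of a hull (Lemma 1).
* The Brownian plane folds by a 1-Lipschitz map onto the Brownian map of a subtree (Lemma 2). Thus one subtree can rule out all short cycles at a given level.
* The events that produce short cycles have explicit covariances, and the variance of their number is at most a constant times its mean (Lemma 5).

Several ideas are retained from earlier work. The union bound over levels and the use of a short cycle as a shortcut come from [6]. The use of Poisson excursions to obtain the probability $s^{-3}$ comes from [7]. So do the events of Section 5, their factorization along the spine, and the derivation of B(1). The curve in Lemma 4 is Riera's continuous version of Krikun's cycle.

No result of [6] or [7] is assumed. I do not reprove the strong spatial Markov property or the results on infinite Brownian disks in [7].

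## 2. Standard facts

### Labelled trees

Our trees are real trees with continuous labels, explored by a contour indexed by a circle. Write $\ell(t)$ for the label of the vertex visited at time $t$. The *associated distance* is the largest pseudometric $d$ on times such that

* **(a)** $d(t,t')=0$ if the same vertex is visited at $t$ and $t'$;
* **(b)** $d(t,t')\le\ell(t)+\ell(t')-2\min_J\ell$ for each closed arc $J$ with ends $t,t'$.

This restates the usual definition as an infimum over chains.

Let $J$ be a closed arc whose two ends have label $s$. We allow the whole contour of a compact tree. Put $\mu=\min_J\ell$. For $h\in[\mu,s]$, let $g_J(h)$ and $g'_J(h)$ be the first and last times in $J$ with label $h$. By (b), both maps are 1-Lipschitz for $d$, and $d(g_J(\mu),g'_J(\mu))=0$. Also by (b), if $t\in J$ and $h$ is the minimum label between the start of $J$ and $t$, then
$$d(t,g_J(h))\le\ell(t)-h.\tag{1}$$
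The same holds for $g'_J$ if $h$ is the minimum label between $t$ and the end of $J$.

Under the Brownian snake excursion measure $\mathbb N_x$, we have a compact labelled tree $\omega$ with root label $x$, contour duration $\sigma(\omega)$ and minimum label $\omega_*$. Its associated distance $D_\omega$ is the Brownian map distance. It is unchanged by shifting the labels or reversing the contour.

For $y<x$, cut each branch where its label first reaches $y$. The subtrees cut off are the *excursions below $y$*. Each is explored during an interval of time and meets the rest of the tree only at its root.

**Fact 1** ([2, §2.2] and [5]). For $y<x$,
$$\mathbb N_x(\omega_*\le y)=\frac3{2(x-y)^2}.$$
Almost every tree with $\omega_*<y$ has infinitely many excursions below $y$, by the special Markov property. For almost every tree, each class of times for the relation $D_\omega=0$ is finite: it corresponds to at most three vertices, each visited at most three times.

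### The Brownian plane

Label a spine $[0,\infty)$ by a nine-dimensional Bessel process $X$ started at $0$. Given $X$, graft independently on each side a Poisson forest with intensity $2\,du\,\mathbb N_{X_u}(\,\cdot\cap\{\omega_*>0\})$.

The resulting tree $\mathcal T$ has a contour indexed by $\mathbb R$, with $\ell(0)=0$ and $\ell(t)\to\infty$ as $|t|\to\infty$. We take arcs in the circle $\mathbb R\cup\{\infty\}$, with $\ell(\infty)=\infty$. The associated distance on $\mathbb R$ is $\Delta$, and $\mathcal M$ is the quotient. If $\pi:\mathbb R\to\mathcal M$ is the projection, then $\rho=\pi(0)$ and volume is the image of Lebesgue measure.

**Fact 2** ([1] and [2, §3]). Almost surely:

* $\mathcal M$ is a boundedly compact geodesic space homeomorphic to the plane.
* The map $\pi$ factors through a continuous map $\mathcal T\to\mathcal M$, and $\Delta(\rho,\pi(t))=\ell(t)$. We call this number the label of $\pi(t)$.
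* Two distinct vertices have the same image only if they are visited at the ends $t,t'$ of an arc $J$ with $\ell(t)=\ell(t')=\min_J\ell$.

The construction is invariant in law under the scaling that multiplies labels and $\Delta$ by $a$, and contour times and volumes by $a^4$.

For fixed $s>0$, cut the spine at its last point with label $s$. This splits $\mathcal T$ into a compact part $\mathcal T_s^-$ and an unbounded part $\mathcal T_s^+$. Let $V_s>0$ be the contour duration of $\mathcal T_s^-$. By scaling, it has the law of $s^4V_1$. Let $\mathcal N_s$ be the point measure of all excursions below $s$ of the trees grafted on the spine of $\mathcal T_s^+$.

**Fact 3** ([2, §§2.2 and 4]; see Proposition 1.2 and Theorem 1.4 there). The trees $\mathcal T_s^-$ and $\mathcal T_s^+$ are independent. There is a variable $Z_s$, determined by $\mathcal T_s^+$, with the Gamma law of shape $3/2$ and mean $s^2$. Given $Z_s$, the measure $\mathcal N_s$ is Poisson with intensity $Z_s\,\mathbb N_s(\,\cdot\cap\{\omega_*>0\})$. Finally,
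$$|B_s^\bullet|=V_s+\int\sigma\,d\mathcal N_s,\qquad \mathbb E|B_s^\bullet|=s^4/3.$$

### Plane topology

Besides the Jordan–Schoenflies theorem, we use one classical result.

**Fact 4** ([4, §61]). A locally connected continuum in the sphere that separates two points contains a Jordan curve separating them. This applies in particular to the range of a continuous closed curve.

For $A\in\mathcal K$ we have
$$\partial A\subset B_s\ \Rightarrow\ A\subset B_s^\bullet,\qquad\quad \partial A\cap B_r=\emptyset\ \Rightarrow\ B_r^\bullet\subset A.\tag{2}$$
In the first case, $\mathcal M\setminus B_s^\bullet$ is connected, unbounded and misses $\partial A$. In the second, $B_r\subset A$ by connectedness, so $\mathcal M\setminus A$ is connected, unbounded and misses $B_r$.

Every event below that quantifies over $\mathcal K$ is estimated by comparison with measurable events of the tree, so its own measurability plays no role.

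## 3. Forbidding a type of excursion

Both halves of Theorem A use the following lemma.

**Lemma 1.** Let $G$ be a measurable set of labelled trees with $\lambda=\mathbb N_s(G\cap\{\omega_*>0\})<\infty$, and let $E=\{\mathcal N_s(G)=0\}$. Then
$$\mathbb P(E)=\Big(1+\tfrac23\lambda s^2\Big)^{-3/2},\qquad \mathbb E\big[\,|B_s^\bullet|\ \big|\ E\,\big]\le s^4/3.$$

*Proof.* We have $\mathbb P(E\mid Z_s)=e^{-\lambda Z_s}$, which gives the first formula. Given $Z_s$, conditioning on $E$ deletes the atoms in $G$ and does not affect $V_s$ or the other atoms. Hence
$$\mathbb E\big[|B_s^\bullet|\mathbf 1_E\,\big|\,Z_s\big]\le e^{-\lambda Z_s}\;\mathbb E\big[|B_s^\bullet|\,\big|\,Z_s\big].$$
The first factor decreases with $Z_s$. The second equals $\mathbb EV_s+Z_s\,\mathbb N_s(\sigma;\,\omega_*>0)$ and increases with $Z_s$. The two factors are therefore negatively correlated, so $\mathbb E[|B_s^\bullet|\mathbf 1_E]\le\mathbb P(E)\,\mathbb E|B_s^\bullet|$. ∎

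## 4. Bottlenecks are rare

**Lemma 2 (folding).** Let $\omega$ be an atom of $\mathcal N_s$, explored during $[a,b]$. Then $D_\omega\le\Delta$ on $[a,b]^2$.

*Proof.* Write $g=g_{[a,b]}$ and $g'=g'_{[a,b]}$. In the contour circle of $\omega$, the times $a$ and $b$ are identified. Applying (b) to the arc through this point gives $D_\omega(g(h),g'(h))=0$.

Extend $g$ to be constant on each side of $[\omega_*,s]$. It remains 1-Lipschitz for $D_\omega$. Define
$$\varphi(t)=\begin{cases}t,&t\in[a,b],\\ g(\ell(t)),&t\notin[a,b],\end{cases}\qquad\quad d(t,t')=D_\omega(\varphi(t),\varphi(t')).$$
By the maximality of $\Delta$, it suffices to check that the pseudometric $d$ satisfies (a) and (b) for $\mathcal T$.

Condition (a) is clear if both times are in $[a,b]$ or both are outside. Otherwise the common vertex is the root of $\omega$, and the outside time is sent to $g(s)=a$, which also visits that root.

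For (b), let $J$ have ends $t,t'$ and put $\mu=\min_J\ell$.

* If $t,t'\in[a,b]$, apply (b) for $\omega$ to $J\cap[a,b]$, which is an arc of its contour circle.
* If $t,t'\notin[a,b]$, then $d(t,t')\le|\ell(t)-\ell(t')|\le\ell(t)+\ell(t')-2\mu$.
* If $t\in[a,b]$ and $t'\notin[a,b]$, then $J$ contains $[a,t]$ or $[t,b]$. Let $h\ge\mu$ be the minimum label on that interval. By (1) and $D_\omega(g(h),g'(h))=0$,
$$d(t,t')\le \ell(t)-h+|h-\ell(t')|\le\ell(t)+\ell(t')-2\mu.\qquad∎$$

**Proposition 3.** For all $a,v,\varepsilon>0$,
$$\mathbb P\big(\exists A\in\mathcal K:\ \operatorname{diam}(\partial A)\le a,\ |A|\ge v\big)\le \frac{Ca^2}{\sqrt v},\qquad \mathbb P(L_1<\varepsilon)\le C\varepsilon^2.$$

*Proof.* **Step 1: wide excursions.** In a tree $\omega$ with root label $x$, call $t$ an *exit time* if the vertex visited at $t$ has label $x-1$ and none of its ancestors has a smaller label. Let $w(\omega)$ be the $D_\omega$-diameter of the compact set of exit times, or $0$ if there are none.

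Each excursion below $x-1$ starts at an exit time. By Fact 1, almost every tree with $\omega_*<x-1$ thus has infinitely many exit times, and hence has $w>0$. Since $\mathbb N_0(-2<\omega_*<-1)>0$, we can fix $\delta\in(0,1)$ such that
$$\lambda:=\mathbb N_0(w>5\delta,\ \omega_*>-2)>0.$$
Also $\lambda\le\mathbb N_0(\omega_*\le-1)<\infty$.

For $s\ge2$, let $Q_s$ be the event that no atom of $\mathcal N_s$ satisfies both $w>5\delta$ and $\omega_*>s-2$. Translation invariance, Lemma 1 and Markov's inequality give
$$\mathbb P(Q_s)\le Cs^{-3},\qquad \mathbb P\big(Q_s\cap\{|B_s^\bullet|\ge v\}\big)\le C\min(s^{-3},\,s/v).\tag{3}$$

**Step 2: a bottleneck forbids wide excursions.** Let $A\in\mathcal K$ satisfy $\operatorname{diam}(\partial A)\le\delta$. Let $r$ be the least multiple of $\delta$ strictly greater than every label on $\partial A$. These labels then lie in $[r-2\delta,r)$, and $A\subset B_r^\bullet$ by (2). We claim that $Q_{r+1}$ occurs if $r\ge1$.

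Let $t$ be an exit time of an atom $\omega$ of $\mathcal N_{r+1}$, so that $\ell(t)=r$. The path in $\mathcal T$ from the vertex visited at $t$ to infinity has all its labels at least $r$. Its image is unbounded and misses $\partial A$, so $\pi(t)\notin A$.

A geodesic from $\pi(t)$ to $\rho$ therefore meets $\partial A$. Labels decrease at unit speed along it, so it does so within distance $2\delta$. Thus any two exit times of $\omega$ are at $\Delta$-distance at most $2\delta+\delta+2\delta$. Lemma 2 gives $w(\omega)\le5\delta$, which proves the claim.

**Step 3: sum over levels.** If $r<1$ in Step 2, then $A\subset B_1^\bullet$. For $v\ge1$, Step 2 and (3) therefore give
$$\mathbb P\big(\exists A\in\mathcal K:\operatorname{diam}(\partial A)\le\delta,\ |A|\ge v\big)\le\frac1{3v}+C\sum_{r\in\delta\mathbb Z,\ r\ge1}\min\Big(\frac1{r^3},\frac rv\Big)\le\frac C{\sqrt v},$$
where we split the sum at $r=v^{1/4}$. The resulting bound is trivial for $v<1$. Similarly, for $R\ge1$,
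$$\mathbb P(L_R<\delta)\le\sum_{r\in\delta\mathbb Z,\ r>R}\mathbb P(Q_{r+1})\le CR^{-2},$$
and the resulting bound is trivial for $R<1$. Both assertions follow by scaling. ∎

**Proof of Theorem A(2).** Diameter is at most length, so it suffices to treat the diameter version. Suppose that some $A\in\mathcal K$ satisfies
$$\operatorname{diam}(\partial A)\,f\big(\big|\log|A|\big|\big)<\eta\,|A|^{1/4}.$$
Put $n=\lfloor\log|A|\rfloor$ and $m(n)=\min(|n|,|n+1|)$. Then
$$|A|\ge e^n,\qquad \operatorname{diam}(\partial A)\le\eta\, e^{(n+1)/4}/f(m(n)).$$
For each $n\in\mathbb Z$, Proposition 3 bounds the probability that such a domain exists by $C\eta^2f(m(n))^{-2}$. Summing over $n$ gives $C\eta^2\Sigma_f$. Letting $\eta\to0$ gives almost sure positivity. ∎

## 5. Bottlenecks exist

For $0<r<s$, let $N(r,s)=\mathcal N_s(\omega_*\le r)$. Given $Z_s$, this variable is Poisson with mean $\lambda_{r,s}Z_s$, where
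$$\lambda_{r,s}=\tfrac32\big((s-r)^{-2}-s^{-2}\big).$$

**Lemma 4.** Almost surely, there is $A\in\mathcal K$ whose boundary has all its labels in $(r,s]$ and length at most $2(N(r,s)+1)(s-r)$. In particular, $B_r^\bullet\subset A\subset B_s^\bullet$.

*Proof.* Put $N=N(r,s)$. Consider the $N+1$ compact time intervals exploring $\mathcal T_s^-$ and the $N$ excursions that reach $r$. The two ends of each interval visit the same vertex, which has label $s$. Call it a *cut vertex*.

Removing the interiors of these intervals from the circle leaves $N+1$ closed arcs, on which $\ell>r$. Only cut vertices are visited both during one of the intervals and during one of these arcs.

For each such arc $J$, follow $\pi\circ g_J$ down from label $s$ to $\min_J\ell$, then follow $\pi\circ g'_J$ back up. These paths concatenate into a closed curve $\gamma$ with labels in $(r,s]$ and length at most $2(N+1)(s-r)$.

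Let $P$ be the image under $\pi$ of the intervals, and $P'$ the image of the arcs with $\infty$ removed. These sets cover $\mathcal M$. The set $P$ is compact, $P'$ is closed because $\pi$ is proper, and $\rho\notin P'$. To show that $\gamma$ separates $\rho$ from infinity, it thus suffices to prove $P\cap P'\subset\gamma$.

The images of cut vertices lie on $\gamma$. Any other $z\in P\cap P'$ is the image of two distinct vertices, one visited only during the arcs and the other never during the arcs. By Fact 2, $z=\pi(t)$ for a time $t$ in one of our arcs $J$, with $\ell\ge\ell(t)$ on an arc joining $t$ to a time outside $J$. Hence $\ell(t)$ is the minimum label between $t$ and one end of $J$. By (1), $z\in\gamma$.

By Fact 4, the range of $\gamma$ contains a Jordan curve separating $\rho$ from infinity. The length of a Jordan curve equals its one-dimensional Hausdorff measure, so this curve is no longer than $\gamma$. Take the domain it bounds and apply (2). ∎

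**Proof of Theorem B(1).** For $s>1$, Lemma 4 gives $L_1\le2(s-1)(N(1,s)+1)$. Moreover,
$$\mathbb Ee^{\theta N(1,s)}=\mathbb E\exp\big((e^\theta-1)\lambda_{1,s}Z_s\big).$$
This is finite when $(e^\theta-1)\lambda_{1,s}<3/(2s^2)$, that is, when $e^\theta<s^2/(2s-1)$. Apply Markov's inequality and optimize over $\theta$ and $s$. ∎

Now let $E(r,s)=\{N(r,s)=0\}$. This is the event that all labels of $\mathcal T_s^+$ exceed $r$. By Lemma 1,
$$\mathbb P(E(r,s))=(1-r/s)^3.\tag{4}$$

**Lemma 5.** Let $1\ge\varepsilon_1\ge\varepsilon_2\ge\dots>0$. Put $x_0=0$ and
$$x_k=\varepsilon_1+\dots+\varepsilon_k,\qquad r_k=e^{x_k},\qquad E_k=E(r_{k-1},r_k),\qquad S_n=\sum_{k=1}^n\mathbf 1_{E_k}.$$
Then $\varepsilon_k^3/8\le\mathbb P(E_k)\le\varepsilon_k^3$ and $\operatorname{Var}S_n\le C\,\mathbb ES_n$.

*Proof.* The first assertion follows from $\mathbb P(E_k)=(1-e^{-\varepsilon_k})^3$.

For $j<k$, let $H$ be the event that all labels in $\mathcal T_{r_j}^+\cap\mathcal T_{r_k}^-$ exceed $r_{j-1}$. It is determined by $\mathcal T_{r_k}^-$, so it is independent of $\mathcal T_{r_k}^+$. Furthermore,
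$$E_j=H\cap E(r_{j-1},r_k),\qquad E_j\cap E_k=H\cap E_k.$$
Eliminating $\mathbb P(H)$ and using (4), we obtain
$$\mathbb P(E_j\cap E_k)=\frac{\mathbb P(E_j)\,\mathbb P(E_k)}{(1-e^{-y})^3},\qquad y=x_k-x_{j-1}\ge(k-j)\varepsilon_k.$$
Since $(1-e^{-y})^{-3}-1\le Cy^{-3}$ for all $y>0$, it follows that
$$\operatorname{Cov}(\mathbf 1_{E_j},\mathbf 1_{E_k})\le C\,\mathbb P(E_j)\,(k-j)^{-3}.$$
Sum over $j<k\le n$ and add the diagonal terms. ∎

On $E_k$, Lemma 4 provides $A_k\in\mathcal K$ with $\partial A_k\cap B_1=\emptyset$ and
$$B^\bullet_{r_{k-1}}\subset A_k\subset B^\bullet_{r_k},\qquad \operatorname{len}(\partial A_k)\le2(r_k-r_{k-1})\le4\varepsilon_kr_{k-1}.\tag{5}$$

**Proof of Theorem B(2).** The upper bound is in Proposition 3. For the lower bound, take every $\varepsilon_k$ equal to $1/n$. Then $n^{-2}/8\le\mathbb ES_n\le1$, so
$$\mathbb P(S_n>0)\ge\frac{(\mathbb ES_n)^2}{\mathbb E[S_n^2]}\ge\frac{\mathbb ES_n}{1+C}\ge\frac c{n^2}.$$
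On $\{S_n>0\}$, (5) gives $L_1\le4e/n<11/n$. Take $n=\lceil11/\varepsilon\rceil$. ∎

**Proof of Theorem A(1).** Fix $0<\eta\le f(0)$ and define recursively
$$\varepsilon_k=\eta/f(5x_{k-1}).$$
This sequence is nonincreasing and at most $1$. Also $x_k\to\infty$, because $f$ is bounded on bounded sets. Since $\Sigma_f=\infty$,
$$\sum_k\varepsilon_k^3=\eta^2\sum_k\frac{x_k-x_{k-1}}{f(5x_{k-1})^2}\ge\eta^2\int_0^\infty\frac{dx}{f(5x)^2}=\infty.$$
By Lemma 5 and Chebyshev's inequality, $\mathbb ES_n\to\infty$ and $S_n/\mathbb ES_n\to1$ in probability. The latter convergence holds almost surely along a deterministic subsequence.

It remains to control the volumes. For $K>1$, let
$$F_k=\{V_{r_{k-1}}<r_{k-1}^4/K\}\cup\{|B^\bullet_{r_k}|>Kr_k^4\}.$$
The variable $V_{r_{k-1}}$ is determined by $\mathcal T^-_{r_k}$, so it is independent of $E_k$. Together with Lemma 1, this gives
$$\mathbb P(F_k\mid E_k)\le\theta_K:=\mathbb P(V_1<1/K)+\frac1{3K}.$$
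Note that $\theta_K$ does not depend on $\eta$ and tends to $0$ as $K\to\infty$.

Put $S'_n=\sum_{k\le n}\mathbf 1_{E_k\cap F_k}$, so that $\mathbb ES'_n\le\theta_K\,\mathbb ES_n$. On the event that only finitely many $E_k\setminus F_k$ occur, $S'_n/\mathbb ES_n\to1$ almost surely along our subsequence. By Fatou's lemma, that event has probability at most $\theta_K$.

On $E_k\setminus F_k$, (5) and Fact 3 give
$$r_{k-1}^4/K\le|A_k|\le Kr_k^4.$$
For large $k$, this implies $\big|\log|A_k|\big|\le5x_{k-1}$, and therefore
$$\frac{\operatorname{len}(\partial A_k)}{|A_k|^{1/4}}\,f\big(\big|\log|A_k|\big|\big)\le4K^{1/4}\varepsilon_k\,f(5x_{k-1})=4K^{1/4}\eta.$$
Hence $\mathbb P(I_f\le4K^{1/4}\eta)\ge1-\theta_K$. Let $\eta\to0$, and then $K\to\infty$. ∎
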